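# The long-time behaviour of flip processes: universality, entropy and dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garbe, Hladký, Šileikis and Skerman showed that flip processes on large graphs follow deterministic trajectories of graphons, and asked how complicated these trajectories can be. We classify their limit sets: up to conjugacy, they are exactly the chain transitive flows on compact metric spaces. We also classify the ergodic transformations by which a periodic trajectory can permute vertices: they are exactly those of finite entropy. A single rule realises all of them. In the opposite direction, every rule with positive entries drives every graph to one with Szemerédi partitions of polynomial size. We answer the three questions of Garbe et al. on complicated trajectories, including one of Spencer, and disprove their $L^1$-convergence conjecture.

## 1. Introduction

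A *rule* of order $k$ is a stochastic matrix $\mathcal R$ indexed by the graphs on $[k]$. Each step of the *flip process* samples a uniformly random $k$-tuple of distinct vertices and replaces the graph $F$ it induces by $H$ with probability $\mathcal R_{F,H}$. We call $\mathcal R$ *positive* if all its entries are positive.

### Previous work

Garbe, Hladký, Šileikis and Skerman [1] proved that an $n$-vertex graph close to a graphon $W$ is, after $tn^2$ steps, typically close to a deterministic graphon $\Phi^tW$. They proved non-constructively that periodic trajectories exist, and showed that no trajectory is dense in the space of graphons. Hng [3] determined when two rules have the same trajectories. Araújo, Hladký, Hng and Šileikis [2] analysed many particular rules, and wrote that they "do not see a classification of trajectories beyond convergent/nonconvergent".

To my knowledge, the most complicated behaviour previously established was periodic motion, or convergence towards it. The following problems were posed in [1], whose authors call the search for complicated trajectories their most intriguing open question.

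- **Question 6.16.** Does every trajectory have a cut-norm limit point as $t\to\infty$?
- **Question 6.17 (Spencer).** Can a trajectory accumulate at both constant graphons $0$ and $1$?
- **Question 6.18.** Can a trajectory have non-compact closure in the cut norm?
- **Conjecture 6.4.** A trajectory that converges in the cut norm converges in $L^1$.

### Results

Let $\widetilde{\mathcal W}$ be the space of graphons modulo weak isomorphism, with the cut distance. It is compact, and convergence in it means convergence of all subgraph densities [4]. The *limit set* $\Lambda(W)\subset\widetilde{\mathcal W}$ consists of the accumulation points of $\Phi^tW$ as $t\to\infty$.

A *compact flow* is a continuous action $(\varphi_t)_{t\in\mathbb R}$ on a nonempty compact metric space. Two flows are *conjugate* if a homeomorphism intertwines them, with no change of time. An $(\varepsilon,T)$-*chain* is a sequence $z_0,\dots,z_n$ with $n\ge1$, such that $d(\varphi_{t_i}z_i,z_{i+1})<\varepsilon$ for some times $t_i\ge T$. A flow is *chain transitive* if, for all $\varepsilon,T>0$, such a chain leads from any point to any point.

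**Theorem 1 (limit sets).** *There is a positive rule $\mathcal R^*$ with the following properties.*

*(a) Every compact flow is conjugate to the dynamics of $\mathcal R^*$ on a compact invariant subset of $\widetilde{\mathcal W}$.*

*(b) For a compact flow, the following are equivalent: (i) it is conjugate to a limit set of some rule; (ii) it is chain transitive; (iii) it is conjugate to a limit set of $\mathcal R^*$.*

*(c) One trajectory of $\mathcal R^*$ has a limit set containing a copy of every compact flow.*

A trajectory may also return to its starting point with the vertices permuted. Call $W$ *twin-free* if, outside a null set, distinct points $x$ have distinct rows $W(x,\cdot)\in L^2$. A *monodromy of period* $\tau>0$ is a measure-preserving automorphism $S$ of the vertex space such that, for some twin-free $W$,
$$\Phi^\tau W(x,y)=W(Sx,Sy)\quad\text{a.e.}$$
An ergodic automorphism *occurs* for a rule if it is isomorphic to the restriction of a monodromy to an invariant set of positive measure, with the measure normalised. We write $h$ for Kolmogorov–Sinai entropy, with natural logarithms.

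**Theorem 2 (motion of vertices).**

*(a) For any rule of order $k$, every monodromy $S$ of period $\tau$ satisfies $h(S)\le k(k-1)(k-2)\tau$.*

*(b) An ergodic automorphism of a standard probability space occurs for some rule if and only if its entropy is finite. In that case it occurs for $\mathcal R^*$.*

*(c) $\mathcal R^*$ has a trajectory that is constant in $\widetilde{\mathcal W}$ but satisfies $\|\Phi^sW-\Phi^tW\|_\square\ge c>0$ whenever $|s-t|\ge1$.*

Part (c) answers Question 6.16 negatively and Question 6.18 positively.

Although the motion can be arbitrarily complicated, the individual graphs produced by a positive rule are simple.

**Theorem 3 (finite dimension).** *For every positive rule there are $C,d$ such that the following hold for $0<\varepsilon\le1/2$.*

*(a) For every $W$ and $t\ge C\log(1/\varepsilon)$, the vertex space splits into at most $\varepsilon^{-d}$ sets, in each of which any two rows of $\Phi^tW$ are within $\varepsilon$ in $L^2$.*

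*(b) If $t_n\to\infty$ and $\Phi^{t_n}W$ converges in the cut norm, then it converges in $L^1$.*

*(c) For large $n$, any initial $n$-vertex graph and any given $i\ge Cn^2\log(1/\varepsilon)$, the graph after $i$ steps has an $\varepsilon$-regular partition into at most $\varepsilon^{-d}$ parts, with probability $1-e^{-\Omega_\varepsilon(n^2)}$. In particular, this holds under the stationary distribution.*

General graphs need a tower-type number of parts [5]. For exponential random graphs, Eldan and Gross [6] obtained block approximations whose number of blocks is exponential in $\varepsilon^{-2}$.

By (b), Conjecture 6.4 holds for positive rules. The next theorem shows that it fails in general.

**Theorem 4 (prescribed itineraries).** *For every $\varepsilon\in(0,1)$ there are a rule and a symmetric finite union of rectangles $D\subset[0,1]^2$, of measure greater than $1-\varepsilon$, with the following property. For any graphons $H_1,H_2,\dots$ there are a graphon $W$ and times $t_n\uparrow\infty$ such that:*

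- *$\Phi^tW$ converges in $L^1$ outside $D$;*
- *$\|\Phi^{t_n}W-H_n\|_{L^1(D)}\to0$;*
- *the $L^1(D)$-distance from $\Phi^tW$ to the segment $[H_{n-1},H_n]$ tends to $0$, uniformly for $t\in[t_{n-1},t_n]$.*

*Consequently, some trajectory converges in the cut norm but not in $L^1$. Another comes within $L^1$-distance $\varepsilon$ of every graphon, at arbitrarily late times.*

**Theorem 5 (Spencer's question).** *Some rule has a trajectory of two-step graphons that accumulates, in $L^\infty$, at both $0$ and $1$.*

The order of $\mathcal R^*$ is very large and the initial graphons in our examples are specially chosen. We make no claim about generic rules or generic initial data.

## 2. Velocity fields

Graphons are Borel functions on the square of a standard probability space $(\Omega,\pi)$. We allow atoms. The dynamics commutes with pulling back along measure-preserving maps, so all examples can be transferred to $[0,1]$.

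Let $T_F^{a,b}W(x,y)$ be the probability that the $W$-random graph on $[k]$ equals $F$, given that $a,b$ are placed at $x,y$. The *velocity* of $\mathcal R$ is
$$\mathfrak VW=\sum_{a\ne b}\sum_{F,H}\mathcal R_{F,H}\,(\mathbf 1_{ab\in H}-\mathbf 1_{ab\in F})\,T_F^{a,b}W .$$
We use three facts from [1, Theorems 4.5, 4.16 and 5.1].

- **(F1)** $W_t=\Phi^tW$ is the unique solution in $L^\infty$ of $\dot W_t=\mathfrak VW_t$ with $W_0=W$. It is a graphon for all $t\ge0$.
- **(F2)** $e^{-Ct}\|U-W\|_\square\le\|\Phi^tU-\Phi^tW\|_\square\le e^{Ct}\|U-W\|_\square$, where $C=C(k)$.
- **(F3)** Fix $T,\delta>0$. With probability $1-e^{-\Omega(n^2)}$, uniformly in the $n$-vertex graph $G_0$, we have $\|W_{G_i}-\Phi^{i/n^2}W_{G_0}\|_\square<\delta$ for all $i\le Tn^2$. Here $W_G$ is the graphon of $G$.

Let $\mathbf F_{x,y}$ be the $W$-random graph on $[k]$ with $1,2$ placed at $x,y$, and with the pair $12$ left as a non-edge. A *statistic* is a function
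$$Q(W;x,y)=\mathbb E f(\mathbf F_{x,y}),$$
for some $k$ and some real function $f$. We usually omit $W$. We call $Q$ *admissible* if one can take $f\ge0$, and *strictly admissible* if one can take $f>0$. It is a *vertex statistic* if $f$ ignores vertex $2$.

Statistics are bounded. Using disjoint sets of sampled vertices shows that they form an algebra. If $Q$ is a vertex statistic, then
$$\int Q(z)\,dz,\qquad\int W(x,z)Q(z)\,dz,\qquad\int W(x,z)W(y,z)Q(z)\,dz$$
are statistics, and the first two are vertex statistics. Sums, products and these three operations preserve admissibility. Throughout, $\kappa=k(k-1)$.

**Lemma 6.** *(a) The velocity of a rule of order $k$ is*
$$\mathfrak VW=(1-W)A-WB,\tag{1}$$
*where $A=\kappa\,\mathbb E\alpha(\mathbf F_{x,y})$ and $B=\kappa\,\mathbb E\beta(\mathbf F_{x,y})$ are symmetric in $x,y$, and $0\le\alpha,\beta\le1$. For a positive rule, $\alpha,\beta>0$.*

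*(b) For any symmetric admissible statistics $A,B$, (1) is the velocity of some rule. If both are strictly admissible, the rule can be chosen positive.*

*(c) If a statistic satisfies $Q\ge c>0$ for all $W,x,y$, then it is strictly admissible.*

*Proof.* (a) Relabel $F$ by a uniformly random permutation and apply the rule. Let $\alpha(F)$ be the probability that the image of $12$ becomes an edge. Let $\beta(F)$ be the probability that it is deleted when we start from $F+12$. Taking the factor $W(x,y)$ or $1-W(x,y)$ out of each term of $\mathfrak VW$ gives (1).

(b) Write $A=\mathbb Ef$ and $B=\mathbb Eg$ with $f,g\ge0$. Add unused vertices until $f,g$ have a common order $k$ with $f,g<\kappa$. Average $f$ and $g$ over the permutations preserving $\{1,2\}$; this does not change $A$ or $B$. The rule flips all pairs of the drawn graph independently. It adds a non-edge with probability $f/\kappa$ and deletes an edge with probability $g/\kappa$, in each case evaluated with that pair in the role of $12$.

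(c) This is an argument of Bernstein–Pólya type. Let $Q=\mathbb Ef_0$ with $f_0$ of order $k_0$. For $F$ on $[k]$, let $f(F)$ be the average of $f_0$ over the graphs induced on $(1,2,i_3,\dots,i_{k_0})$, with distinct $i_j\in\{3,\dots,k\}$. Then $Q=\mathbb Ef$. View $F$ as a graphon on $[k]$ with uniform measure. Then $Q(F;1,2)$ is the same average with the $i_j$ drawn independently from $[k]$. Hence $f(F)\ge c-O(1/k)$, which is positive for large $k$. ∎

We always use versions of $W_t$ that solve the equation at every point. To obtain them, run Picard iteration among bounded Borel functions, truncating $W$ to $[0,1]$ inside $A$ and $B$. Since $A,B\ge0$, the solution stays in $[0,1]$ and the truncation has no effect.

## 3. Exact simulation of polynomial flows

Let $P$ be a polynomial vector field on $\mathbb R^d$. Let $M$ be a compact subset of the unit sphere that is invariant under its flow $\psi_t$. We encode a population of points of $M$ in a graphon.

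Take a standard probability space $(X,\mu)$ and a measurable map $u:X\to M$. Put $\mathcal E=\{\pm e_1,\dots,\pm e_d\}$ and $\Omega=X\sqcup\mathcal E$. Give $X$ the measure $\mu/2$, and give each point of $\mathcal E$ mass $1/(4d)$.

Extend $u$ by $0$ on $\mathcal E$. Put $v=0$ on $X$ and $v(e)=e$ on $\mathcal E$. Thus $(u(x),v(x))$ is always a unit vector in $\mathbb R^{2d}$. With $b=(1,2,\dots,d)/d^2$ and $\eta=1/400$, define
$$
\begin{aligned}
w(x)&=b+u(x)-2|v(x)|^2\int u\,d\pi,\\
W[u](x,y)&=\tfrac12+\eta\big(\langle w(x),v(y)\rangle+\langle w(y),v(x)\rangle\big).
\end{aligned}\tag{2}
$$
Write $\mathcal P(M)$ for the probability measures on $M$, with the weak topology. For $\mu\in\mathcal P(M)$, let $W_\mu$ be $W[u]$ with $X=M$ and $u$ the identity.

**Proposition 7.** *There is a positive rule, depending only on $P$, such that $\Phi^tW[u]=W[\psi_t\circ u]$ for all $X,\mu,u$. If $u$ is injective, then $W[u]$ is twin-free. The map $\mu\mapsto W_\mu$ embeds $\mathcal P(M)$ in $\widetilde{\mathcal W}$ and conjugates $(\psi_t)_*$ to $\Phi^t$.*

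*Proof.* **Step 1: decoding.** Let $W=W[u]$. We have $\int v=0$, $\int w=b$ and $\int vv^{\mathsf T}=I/(2d)$. Also $w$ is constant on $\mathcal E$. Therefore
$$\int W(x,y)\,dy=\tfrac12+\eta\langle b,v(x)\rangle,\qquad \int W(x,y)v(y)\,dy=\frac{\eta}{2d}\,w(x).$$
The $2d+1$ possible values of $v(x)$ give distinct degrees. By interpolation, $v(x)$ is a fixed polynomial in the degree of $x$. The second identity then recovers $w$, and $u=(1-|v|^2)(w-b)$. So there is a fixed vector $Z$ of vertex statistics that equals $(u,v)$ on every graphon $W[u]$.

**Step 2: bounding the decoder on all graphons.** Choose $K\ge4$ with $|Z|^2\le K$ for all $W$ and $x$. Put
$$\widetilde Z=Z\left(1-\frac{(|Z|^2-1)^2}{K^2}\right)^N .$$
Then $|\widetilde Z|\le|Z|$. Where $|Z|>2$ we have $|\widetilde Z|\le\sqrt K(1-9/K^2)^N$. Thus $|\widetilde Z|\le2$ everywhere if $N$ is large. Moreover, $\widetilde Z=Z$ wherever $|Z|=1$.

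Let $Q$ be the symmetric statistic obtained by substituting $\widetilde Z$ for $(u,v)$ in (2). The resulting $w$ has norm at most $1+2+16=19$, so $|Q-\frac12|\le76\eta$. Hence
$$\tfrac14\le Q\le\tfrac34\ \text{ on all graphons},\qquad Q=W\ \text{ on every }W=W[u].$$

**Step 3: the rule.** Along $u_t=\psi_t\circ u$, the function $v$ is constant in time and $\dot u_t=(1-|v|^2)P(u_t)$. Differentiating (2) and using Step 1 gives a fixed symmetric statistic $\Theta$ with
$$\frac{d}{dt}W[u_t]=\Theta(W[u_t])\quad\text{in }L^\infty .$$
For large $\lambda$, both $A=\lambda Q+\Theta$ and $B=\lambda(1-Q)-\Theta$ are at least $1$ on all graphons. By Lemma 6, some positive rule has velocity
$$(1-W)A-WB=\lambda(Q-W)+\Theta .$$
On the graphons $W[u]$ this equals $\Theta$, so (F1) gives the first claim.

For fixed $W$, the value of a vertex statistic at $x$ depends only on the row of $x$. So the row determines $(u(x),v(x))$, which gives the second claim.

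The subgraph densities of $W[u]$ are polynomials in the moments of $u$. Thus the class of $W[u]$ in $\widetilde{\mathcal W}$ depends only on the law of $u$, and depends on it continuously. Conversely, Step 1 expresses every moment of $u$ as a linear combination of subgraph densities. So $\mu\mapsto W_\mu$ is a continuous injection of a compact space, and it is equivariant by the first claim. ∎

## 4. Proof of Theorem 1

Let $\Sigma=\{0,1\}^{\mathbb Z}$, with shift $(\sigma s)_n=s_{n+1}$.

**Lemma 8.** *There are a polynomial vector field on $\mathbb R^5$, a compact invariant set $M$ in the unit sphere, and a continuous map $(s,\theta)\mapsto[s,\theta]$ from $\Sigma\times\mathbb R$ to $M$, such that*
$$\psi_t[s,\theta]=[s,\theta+t],\qquad[s,\theta+1]=[\sigma s,\theta].$$
*This map restricts to a bijection $\Sigma\times[0,1)\to M$.*

*Proof.* Smale's horseshoe is an orientation-preserving diffeomorphism of $S^2$. Every diffeomorphism sufficiently $C^1$-close to it has a compact invariant set on which it is conjugate to $\sigma$ ([7, §I.5], [8, Theorem 18.2.1]).

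Orientation-preserving diffeomorphisms of $S^2$ are smoothly isotopic to the identity [9]. Take an isotopy that is stationary near its ends. This exhibits the horseshoe as the time-one map, starting from $c=(1,0)$, of a smooth system
$$\dot p=Y(p,c),\qquad\dot c=2\pi(-c_2,c_1)\qquad\text{on }S^2\times S^1 .$$
Approximate $Y$ in $C^1$ by a polynomial map $Y_1$, and replace $Y$ by the tangent field $Y_1-\langle Y_1,p\rangle p$. The new time-one map is $C^1$-close to the horseshoe, so it admits an equivariant embedding $j:\Sigma\to S^2$.

Let $[s,\theta]$ be the position at time $\theta$ of the point $(j(s),(1,0))$. The coordinate $c$ determines $\theta$ modulo $1$, which gives the bijectivity. Finally, $(p,c)\mapsto(3p/5,4c/5)$ places $S^2\times S^1$ in the unit sphere. ∎

**We let $\mathcal R^*$ be the rule that Proposition 7 gives for this vector field.**

Let $\mathcal L$ be the space of sequences $f=(f_j)_{j\ge1}$ of $1$-Lipschitz functions $\mathbb R\to[0,1]$, with locally uniform convergence in each coordinate. Under the translations $f^t=f(\cdot+t)$, it is a compact flow.

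Burguet and Shi [10] used product measures to embed shifts in powers of the induced map on measures. We combine this device with a random phase, which handles continuous time.

**Lemma 9.** *The flow $\mathcal L$ embeds in $(\mathcal P(M),(\psi_t)_*)$.*

*Proof.* Let $g:\mathbb R\to[0,1]$ be continuous. Let $\nu_{g,\theta}$ be the law of $[s,\theta]$ when the bits $s_n$ are independent with $\mathbb P(s_n=1)=g(n-\theta)$. The identities in Lemma 8 give
$$\nu_{g,\theta+1}=\nu_{g,\theta},\qquad(\psi_t)_*\nu_{g,\theta}=\nu_{g^t,\theta+t}.$$
Hence $\nu_g=\int_0^1\nu_{g,\theta}\,d\theta$ satisfies $(\psi_t)_*\nu_g=\nu_{g^t}$. It depends continuously on $g$, because the joint law of $\theta$ and finitely many bits does.

For $f\in\mathcal L$, put $g_j=4^{-j}(1+f_j)$ and
$$\nu(f)=\sum_{j\ge1}2^{-j}\nu_{g_j}.$$
This map is continuous and equivariant.

To prove injectivity, identify $M$ with $\Sigma\times[0,1)$. By the strong law of large numbers, $\limsup_n(s_1+\dots+s_n)/n$ lies in $[4^{-j},2\cdot4^{-j}]$ almost surely under $\nu_{g_j}$. These intervals are disjoint, so $\nu(f)$ determines each $\nu_{g_j}$. That measure determines $\mathbb E(s_n\mid\theta)=g_j(n-\theta)$ for all $n$ and almost all $\theta$. By continuity it determines $g_j$. ∎

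The next lemma adapts Bebutov's embedding and the theory of abstract limit sets [11].

**Lemma 10.** *Every compact flow $(K,\varphi)$ has an embedding $\iota$ in $\mathcal L$. If it is chain transitive, then $\iota(K)$ is the set of accumulation points of $f^t$ as $t\to\infty$, for some $f\in\mathcal L$.*

*Proof.* Take a countable separating family of continuous maps $q:K\to[0,1]$. Enumerate the functions $z\mapsto\int_0^{1/m}q(\varphi_rz)\,dr$, for $m\in\mathbb N$, as $q_1,q_2,\dots$. They take values in $[0,1]$, separate points, and are $1$-Lipschitz along orbits. So $\iota(z)_j(t)=q_j(\varphi_tz)$ defines an equivariant embedding.

Suppose that $K$ is chain transitive. Choose a sequence $(y_n)$ all of whose tails are dense. Join $y_n$ to $y_{n+1}$ by a $(1/n,n)$-chain, and concatenate the orbit segments into a piecewise continuous path $\gamma:[0,\infty)\to K$. This path accumulates at every point of $K$. Its jumps tend to $0$, and the times between jumps tend to infinity. By uniform continuity, for each $R$,
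$$\sup_{|r|\le R}d\big(\gamma(t+r),\varphi_r\gamma(t)\big)\to0\qquad(t\to\infty).\tag{3}$$
Define $f\in\mathcal L$ by
$$f_j(t)=\min\Big\{1,\ \inf_{r\ge0}\big(q_j(\gamma(r))+|t-r|\big)\Big\}.$$
For $t\ge0$ we have $f_j(t)\le q_j(\gamma(t))$. Terms with $|t-r|\ge1$ are at least $1$. By (3), the other terms are at least $q_j(\gamma(t))-o(1)$. So $f_j(t)-q_j(\gamma(t))\to0$. Using (3) again, the distance in $\mathcal L$ between $f^t$ and $\iota(\gamma(t))$ tends to $0$, which proves the claim. ∎

*Proof of Theorem 1.* Proposition 7 and Lemma 9 embed $\mathcal L$ in the dynamics of $\mathcal R^*$ on $\widetilde{\mathcal W}$. Lemma 10 now gives (a), and also (ii)⇒(iii) in (b). The implication (iii)⇒(i) is trivial.

For (i)⇒(ii), note that $\Phi^t$ commutes with relabelling, so (F2) also holds for the cut distance. As velocities are bounded, every rule defines a continuous semiflow of injective maps on the compact space $\widetilde{\mathcal W}$. A limit set of a semiflow on a compact metric space is mapped onto itself, and the restricted dynamics is chain transitive [12, §5]. By injectivity, this restriction extends to a flow.

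For (c), take a sequence $f^{(n)}\in\mathcal L$ all of whose tails are dense. Place the restrictions $f^{(n)}|_{[-n,n]}$ one after another on $[0,\infty)$, with gaps of length $1$. Interpolate linearly across the gaps and extend by constants to the left. The translates of the resulting $f\in\mathcal L$ accumulate at every point of $\mathcal L$. ∎

## 5. Proof of Theorem 2

We first rewrite the rates in (1). Put $m=k-2$. For $\omega=(z_j,\xi_j)_{j\le m}\in(\Omega\times\{0,1\})^m$, let
$$p_{t,x}(\omega)=\prod_{j\le m}W_t(x,z_j)^{\xi_j}(1-W_t(x,z_j))^{1-\xi_j}.$$
This is a probability density with respect to $d\omega=(\pi\times\text{counting measure})^m$.

In Lemma 6(a), condition on the positions of the other $m$ vertices and on their adjacencies to vertex $1$. This gives
$$A_t(x,y)=\kappa\int a_t(y,\omega)p_{t,x}(\omega)\,d\omega,\qquad B_t(x,y)=\kappa\int b_t(y,\omega)p_{t,x}(\omega)\,d\omega,\tag{4}$$
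where $a_t,b_t$ take values in $[0,1]$ and do not depend on $x$.

Sample $x,z_1,\dots,z_N$ independently from $\pi$. Given these, let $\xi_1(t),\dots,\xi_N(t)$ be independent Markov chains on $\{0,1\}$. The chain $\xi_i$ starts at $1$ with probability $W_0(x,z_i)$. It jumps up at rate $A_t(x,z_i)$ and down at rate $B_t(x,z_i)$. By (1),
$$\mathbb P(\xi_i(t)=1\mid x,z)=W_t(x,z_i).$$
The key estimate says that these chains reveal information about $x$ at a rate bounded independently of $N$.

**Lemma 11.** *If $k\ge3$ and $N=nm+1$ with $n\in\mathbb N$, then the conditional mutual information satisfies*
$$I\big(x;(\xi(t))_{0\le t\le T}\mid z\big)\le N\log2+\kappa mT .$$
*For $k=2$ this holds for every $N$.*

*Proof.* We use the relative entropy comparison familiar from propagation of chaos. Let $\mathbf P_{x,z}$ be the law of the path $\xi$. For any laws $\mathbf Q_z$ not depending on $x$, the information is at most $\mathbb E\,\mathrm{KL}(\mathbf P_{x,z}\|\mathbf Q_z)$. We take $\mathbf Q_z$ to be a Markov chain started uniformly on $\{0,1\}^N$, so the initial distributions contribute at most $N\log2$. If $k=2$, the rates are constants and we use the same rates for $\mathbf Q_z$.

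Let $k\ge3$. For each $i$, split $[N]\setminus\{i\}$ into $n$ ordered blocks of size $m$, and put
$$S_i(t,\xi)=\sum_{\text{blocks }J}a_t\big(z_i,(z_j,\xi_j)_{j\in J}\big),\qquad q_i=\frac{S_i+1}{n+1}.$$
This is Laplace's add-one estimator. Under $\mathbf Q_z$, coordinate $i$ jumps up at rate $\kappa q_i$. Its downward rate is defined in the same way from $b_t$.

By the relative entropy formula for jump processes, an available jump with true rate $\kappa p$ and comparison rate $\kappa q$ contributes
$$\kappa\big(p\log(p/q)-p+q\big)$$
per unit time.

Fix $t$ and $i$, and condition on $x$, $z_i$ and $\xi_i(t)$. Say $\xi_i(t)=0$; the other case is identical. By (4), $S_i(t,\xi(t))$ is a sum of $n$ independent $[0,1]$-valued variables with mean $p=A_t(x,z_i)/\kappa$. We have $s^Y\le1-Y+sY$ for $s,Y\in[0,1]$. Hence, for $p>0$,
$$\mathbb E\frac1{S_i+1}=\int_0^1\mathbb E\,s^{S_i}\,ds\le\int_0^1(1-p+ps)^n\,ds\le\frac1{(n+1)p}.$$
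Jensen's inequality gives $\mathbb E\,p\log(p/q_i)\le0$, and this is trivial when $p=0$. Also $\mathbb Eq_i-p\le1/(n+1)$.

Summing over $i$, the expected contribution per unit time is at most $\kappa N/(n+1)\le\kappa m$. ∎

*Proof of Theorem 2(a).* Let $\mathcal A$ be a finite measurable partition of $\Omega$. Write $\mathcal A(x)$ for the part containing $x$, and $\mathrm H$ for Shannon entropy. Put
$$\varepsilon_N=\mathrm H\big(\mathcal A(x)\mid z,\xi(0)\big).$$
By the law of large numbers, the infinite sequence $(z_i,\xi_i(0))_{i\ge1}$ determines the row of $x$. As $W$ is twin-free, the row determines $x$, measurably by the Lusin–Souslin theorem. So $\varepsilon_N\to0$ by martingale convergence.

We have $W_{j\tau}(x,y)=W(S^jx,S^jy)$ almost everywhere. Hence $(S^jx,(S^jz_i)_i,\xi(j\tau))$ has the same law as $(x,z,\xi(0))$. Since $x$ and $z$ are independent, for $N$ as in Lemma 11 we get
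$$
\begin{aligned}
\mathrm H\big((\mathcal A(S^jx))_{0\le j<L}\big)&\le I\big(x;(\xi(t))_{t\le L\tau}\mid z\big)+\sum_{j<L}\mathrm H\big(\mathcal A(S^jx)\mid z,\xi(j\tau)\big)\\
&\le N\log2+\kappa mL\tau+L\varepsilon_N .
\end{aligned}
$$
Divide by $L$, let $L\to\infty$, and then let $N\to\infty$. This gives $h(S,\mathcal A)\le\kappa m\tau$ for every $\mathcal A$. ∎

*Proof of Theorem 2(b).* If $T$ is the restriction of a monodromy $S$ to an invariant set $X$, then $\pi(X)h(T)\le h(S)<\infty$.

Conversely, let $T$ be ergodic on $(X,\mu)$ with finite entropy. By Krieger's theorem [13], it has a finite generating partition. Code its parts by binary words of a common length $\ell$. After discarding a null set, we obtain a measurable injection $\zeta:X\to\Sigma$ with $\zeta\circ T=\sigma^\ell\circ\zeta$.

Put $u(x)=[\zeta(x),0]$. Then $W[u]$ is twin-free and $\Phi^\ell W[u]=W[u\circ T]$. So $T$, extended by the identity on $\mathcal E$, is a monodromy of $\mathcal R^*$. ∎

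*Proof of Theorem 2(c).* Let $\mu=\nu_g$ with $g\equiv1/2$. This measure is $\psi$-invariant, so the trajectory of $W=W_\mu$ is constant in $\widetilde{\mathcal W}$.

For $x\in X$ we have $W[u](x,e_i)=\frac12+\eta(b_i+u(x)_i)$. Therefore, for some $c'>0$,
$$\|\Phi^sW-\Phi^tW\|_\square\ge c'\int|\psi_s-\psi_t|\,d\mu=c'\int|\psi_{|s-t|}-\mathrm{id}|\,d\mu .$$
If the claim fails, then $\psi_{t_n}\to\mathrm{id}$ in probability for some $t_n\ge1$. The circle coordinate shows that $t_n-\ell_n\to0$ for some integers $\ell_n\ge1$. Thus $\psi_{\ell_n}\to\mathrm{id}$ in probability.

With probability $1/4$, however, $\theta\le1/2$ and $s_0\ne s_{\ell_n}$. On this event, $[s,\theta]$ and $\psi_{\ell_n}[s,\theta]$ lie one in each of the two disjoint compact sets
$$\{[s,\theta]:0\le\theta\le\tfrac12,\ s_0=i\},\qquad i=0,1.$$
These sets are at positive distance, a contradiction. ∎

**Remark (deterministic rules).** Theorems 1 and 2(b) also hold with a deterministic rule in place of the positive rule $\mathcal R^*$. In Lemma 8 we may take the field to be $2\pi$ times a field with rational coefficients. Applied to the latter field, Proposition 7 yields a rule with rational entries. This rule is an average of $L$ deterministic rules, for some $L$. Applying these on $L$ disjoint blocks of sampled vertices gives a deterministic rule with $L$ times the velocity. A constant change of speed does not affect the statements.

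## 6. Proof of Theorem 3

For a positive rule, $c\le A+B\le2\kappa$ for some $c>0$. In this section $\|\cdot\|$ is the $L^2$ norm, and constants depend only on the rule.

Fix $x,x'$. Write $\Delta g=g(x,\cdot)-g(x',\cdot)$ and $\delta_t=\Delta W_t$. By (1),
$$\dot\delta=-(A+B)(x,\cdot)\,\delta+(1-W(x',\cdot))\,\Delta A-W(x',\cdot)\,\Delta B.\tag{5}$$
The rates $A(x,y)$ and $B(x,y)$ are linear combinations of integrals of products of values of $W$. The point $x$ appears only in factors $W(x,z)$ with $z$ integrated out. Hence $|\Delta A|+|\Delta B|\le C\|\delta\|$ pointwise, and (5) gives $\|\dot\delta\|\le C\|\delta\|$.

The derivatives $\dot A,\dot B$ have the same form, with one factor replaced by the bounded function $\dot W$. So $|\Delta\dot A|+|\Delta\dot B|\le C(\|\delta\|+\|\dot\delta\|)$. Differentiating (5) now gives $\|\ddot\delta\|\le C\|\delta\|$. By Grönwall's inequality and Taylor's formula,
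$$\|\delta_\tau-\delta_0-\tau\dot\delta_0\|\le C_1\tau^2\|\delta_0\|\qquad(0\le\tau\le1).\tag{6}$$
Fix $\tau=\min\{1/(2\kappa),\,c/(4C_1)\}$. The following is a squeezing argument, of the kind used for attractors of dissipative systems [14].

**Claim.** *There is $N_0$ such that any set of points whose rows have diameter at most $r$ at time $0$ splits into $N_0$ sets whose rows have diameter at most $(1-c\tau/2)r$ at time $\tau$.*

*Proof.* By (4), the pair $(A_0(x,\cdot),B_0(x,\cdot))\in L^2\oplus L^2$ is the image of $p_{0,x}$ under an integral operator. This operator does not depend on $x$ and has Hilbert–Schmidt norm at most $C$. For each $\zeta>0$, it is therefore within $\zeta$, in operator norm, of an operator of rank at most $C^2/\zeta^2$. Also $\|p_{0,x}-p_{0,x'}\|\le C\|\delta_0\|$.

Take $\zeta$ to be a small constant and cover a finite-dimensional ball by smaller balls. This splits the given set into a bounded number $N_0$ of measurable sets, on each of which
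$$\big(\|\Delta A_0\|^2+\|\Delta B_0\|^2\big)^{1/2}\le cr/4 .$$
For $x,x'$ in one such set, (5) and (6) give
$$\|\delta_\tau\|\le(1-c\tau)r+c\tau r/4+C_1\tau^2r\le(1-c\tau/2)r. \qquad∎$$

*Proof of (a).* Start with $r=1$ at time $t-j\tau$ and apply the claim $j$ times. This gives at most $N_0^j$ sets whose rows at time $t$ have diameter at most $(1-c\tau/2)^j$. Take $j=O(\log(1/\varepsilon))$. ∎

Write $U_{\mathcal Q}$ for the kernel obtained by averaging $U$ over products of parts of a partition $\mathcal Q$. Suppose $\mathcal Q$ refines the partition in (a). Averaging in one variable at a time gives
$$\|W_t-(W_t)_{\mathcal Q}\|_1\le\|W_t-(W_t)_{\mathcal Q}\|_2\le2\varepsilon.\tag{7}$$

*Proof of (b).* Let $U$ be the limit, and fix a step function within $\varepsilon$ of $U$ in $L^2$. Let $\mathcal Q_n$ be the common refinement of its partition and the partition from (a) at time $t_n$. Then $|\mathcal Q_n|$ is bounded, and for large $n$,
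$$\|W_{t_n}-U\|_1\le2\varepsilon+|\mathcal Q_n|^2\|W_{t_n}-U\|_\square+\varepsilon .$$
Let $n\to\infty$ and then $\varepsilon\to0$. ∎

*Proof of (c).* We use the usual weighted definition of regularity. A pair of parts $(V,V')$ is *irregular* if there are $S\subset V$ and $S'\subset V'$, of relative sizes at least $\varepsilon$, whose density differs from that of $(V,V')$ by more than $\varepsilon$. The partition is *$\varepsilon$-regular* if the irregular pairs have total weight $\sum|V||V'|/n^2\le\varepsilon$.

Put $\varepsilon'=\varepsilon^4/4$ and $\ell=\lceil Cn^2\log(1/\varepsilon')\rceil$, with $C$ from (a). For $i\ge\ell$, condition on $G_{i-\ell}$ and let $U=\Phi^{\ell/n^2}W_{G_{i-\ell}}$. Let $\mathcal Q$ be the partition from (a) for $U$ and $\varepsilon'$. Its construction never separates points with equal initial rows, so it is a partition of the $n$ vertices.

By (F3), with probability $1-e^{-\Omega(n^2)}$ we have $\|W_{G_i}-U\|_\square\le(\varepsilon')^{1+2d}$. For each irregular pair, $\big|\int_{S\times S'}(W_{G_i}-(W_{G_i})_{\mathcal Q})\big|$ is at least $\varepsilon^3$ times its weight. By (7), the sum of these quantities is at most
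$$\|U-U_{\mathcal Q}\|_1+2|\mathcal Q|^2\|W_{G_i}-U\|_\square\le4\varepsilon'=\varepsilon^4 .$$
So $\mathcal Q$ is $\varepsilon$-regular. Since $\varepsilon'\ge\varepsilon^6$, enlarging $C$ and $d$ completes the proof. ∎

## 7. Proof of Theorem 4

The idea is to store $H_n$ in a small set of vertices whose influence fades very slowly. The sets then take turns in controlling the rates on $D$. For this, the rule must recognise classes of vertices without error.

**Recognising classes.** We use $r=q+4$ *colour classes* $X_1,\dots,X_q,Z^+,Z^-,Y,Y'$, and write $Z=Z^+\cup Z^-$. Fix a graph $\Gamma$ on $[g]$ with no nontrivial automorphism, in which every vertex lies in a $K_{r+2}$. A large random graph has both properties with high probability.

Partition $[0,1]$ into intervals of positive length: the colour classes and *marker classes* $M_1,\dots,M_g$. Choose $q$ and the lengths so that $D=\bigcup_{i\ne j}X_i\times X_j$ has measure greater than $1-\varepsilon$. Let $\mathcal C$ be the set of graphons such that:

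- on $M_i\times M_j$, the value is $1$ if $ij\in\Gamma$ and $0$ otherwise;
- the $j$th colour class is completely joined to $M_j$ and has no edges to other marker classes;
- the value inside each colour class is $0$.

Consider a sample from $W\in\mathcal C$. A clique containing a non-marker has at most $r$ non-markers and at most one marker. So if $g$ sampled vertices induce the labelled graph $\Gamma$, they are all markers. No two lie in the same class, since swapping them would be an automorphism of $\Gamma$. Their classes therefore define an automorphism of $\Gamma$, so the $i$th vertex lies in $M_i$.

Given such a copy, a point $x$ has the $j$th vertex as its only neighbour in the copy exactly when $x$ has colour $j$. Indeed, a marker has at least $r+1$ neighbours there. The copy appears with the fixed positive probability $\prod_i\pi(M_i)$. Thus, on $\mathcal C$, the indicator of each colour class is an admissible vertex statistic.

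**The rule.** Put $w(z)=\int_YW(z,y)\,dy$ and $\lambda(z)=\int_{Y'}W(z,y)\,dy$. By Lemma 6(b), there is a rule whose rates on $\mathcal C$ are
$$
\begin{aligned}
A(x,y)&=\mathbf 1_D(x,y)\int_{Z^+}w(z)W(x,z)W(y,z)\,dz,\\
B(x,y)&=\mathbf 1_D(x,y)\int_{Z^-}w(z)W(x,z)W(y,z)\,dz\\
&\qquad+\lambda(x)\mathbf 1_{Z\times Y}(x,y)+\lambda(y)\mathbf 1_{Z\times Y}(y,x).
\end{aligned}
$$

**The initial graphon.** After changing $H_n$ by at most $1/n$ in $L^1$, assume that it is a step graphon whose partition refines the classes. We choose parameters $m_n>0$ and $\lambda_n\in(0,\pi(Y')]$ below.

For each $n$ and each unordered pair $\{I,J\}$ of steps of $H_n$ with $I\times J\subset D$, reserve a subset of $Z^+$ of measure $m_nH_n(I,J)$ and a subset of $Z^-$ of measure $m_n(1-H_n(I,J))$. All reserved sets are to be disjoint. For $z$ in these two sets, put
$$W(z,\cdot)=1\text{ on }I\cup J\cup Y,\qquad W(z,\cdot)=\lambda_n/\pi(Y')\text{ on }Y'.$$
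Extend symmetrically. All other values not prescribed by $\mathcal C$ are $0$.

The equation then has the following solution in $\mathcal C$, which is the trajectory by (F1). Between $Y$ and the sets reserved for $H_n$, the value is $e^{-\lambda_nt}$. All other values outside $D$ are constant. On $D$,
$$\dot W_t=\sum_nc_n(t)(H_n-W_t),\qquad c_n(t)=m_n\pi(Y)e^{-\lambda_nt}.\tag{8}$$
Outside $D$, the trajectory converges in $L^1$ by dominated convergence.

**The parameters.** Put $t_0=0$. Given $t_{n-1}$, make three choices in turn.

1. Choose $m_n$ so small that $c_n(0)t_{n-1}\le2^{-n}$, and the sets reserved for $H_n$ use at most a $2^{-n}$ fraction of each of $Z^\pm$.
2. Choose $\lambda_n$ so small that $\int_0^\infty c_n\ge n+1$.
3. Choose $t_n\ge t_{n-1}+1$ with $\int_{t_n}^\infty c_n\le2^{-n}$.

Then $\int_{t_{n-1}}^{t_n}c_n\ge n$. The errors $e_n=\sum_{j\ne n}\int_{t_{n-1}}^{t_n}c_j$ satisfy $\sum_ne_n\le\sum_j2^{1-j}$, so $e_n\to0$.

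For $t\in[t_{n-1},t_n]$, put $\theta=\exp(-\int_{t_{n-1}}^tc_n)$. Variation of constants in (8) gives
$$\big|W_t-\theta W_{t_{n-1}}-(1-\theta)H_n\big|\le e_n\quad\text{on }D.$$
At $t=t_n$ we have $\theta\le e^{-n}$, so $|W_{t_n}-H_n|\le e_n+e^{-n}$ on $D$. These two bounds prove the remaining listed properties.

**The consequences.** Let $H_n$ be the $\{0,1\}$-valued graphons of a quasirandom graph sequence of density $1/2$. Then the trajectory converges in the cut norm to a graphon equal to $1/2$ on $D$. But $\|W_{t_n}-\frac12\|_{L^1(D)}$ tends to half the measure of $D$, so the trajectory does not converge in $L^1$. For the last assertion, let $(H_n)$ be dense in $L^1$ among graphons. ∎

## 8. Proof of Theorem 5

Let $\Omega=\{1,2\}$ with uniform measure, and write $(W_{11},W_{12},W_{22})=(a,b,c)$. Consider the surface in $(0,1)^3$ given by
$$2\log\frac b{1-b}=\log\frac a{1-a}+\log\frac c{1-c}.$$
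It is parametrised by $(a,c)$, and $b$ lies between $a$ and $c$. It consists of the $\beta$-model graphons $W_{ij}=w_iw_j/(1+w_iw_j)$ [15]. We use the classical fact that edge switchings preserve this model.

**Lemma 12.** *Let $G=(G_1,G_2)$ be a polynomial vector field on the plane with $G_2(a,c)=G_1(c,a)$. Some rule has velocity tangent to the surface and equal, in the coordinates $(a,c)$, to a smooth positive multiple of $G$ wherever $a\ne c$.*

*Proof.* Call a triple $(P_{11},P_{12},P_{22})$ of polynomials in $a,b,c$ *equivariant* if exchanging $a$ and $c$ exchanges $P_{11}$ with $P_{22}$ and fixes $P_{12}$. We regard such a triple as a two-step kernel.

Put $\rho(1)=1$ and $\rho(2)=-1$, and write
$$W=e+\delta(\rho(x)+\rho(y))+\gamma\rho(x)\rho(y),$$
where $e=(a+2b+c)/4$, $\delta=(a-c)/4$ and $\gamma=(a-2b+c)/4$. The edge density $e$ and the centred degree $s(x)=\delta\rho(x)$ are statistics. So are $\delta^2=\int s^2$ and $\delta^2\gamma=\iint W(x,y)s(x)s(y)$.

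An equivariant triple has the form $P=p_0+p_1(\rho(x)+\rho(y))+p_2\rho(x)\rho(y)$. Here the $p_i$ are polynomials in $e,\delta,\gamma$, with $p_0,p_2$ even in $\delta$ and $p_1$ odd. Hence, for large $N$, the kernel $\delta^{2N}P$ is given by a symmetric statistic.

Now consider the symmetric admissible statistics
$$
\begin{aligned}
A_0&=\iint W(x,z)(1-W(z,z'))W(z',y)\,dz\,dz',\\
B_0&=\iint(1-W(x,z))W(z,z')(1-W(z',y))\,dz\,dz'.
\end{aligned}
$$
Substituting $W_{ij}=w_iw_j/(1+w_iw_j)$ shows that $(1-W)A_0=WB_0$ on the surface. The kernel $J=(1-W)A_0$ is an equivariant triple and is positive there.

The equivariant triple $F$ given by
$$(F_{11},F_{22})=2a(1-a)c(1-c)\,G,\qquad F_{12}=b(1-b)\big(c(1-c)G_1+a(1-a)G_2\big)$$
is tangent to the surface. Choose a symmetric statistic $Q$ which, on these two-step graphons, equals
$$\delta^{2N}\,(J_{12}J_{22}F_{11},\ J_{11}J_{22}F_{12},\ J_{11}J_{12}F_{22}).$$
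For large $\lambda$, the statistic $\lambda+Q$ is admissible. Apply Lemma 6(b) with $A=(\lambda+Q)A_0$ and $B=\lambda B_0$. On the surface, the velocity is $QJ=\delta^{2N}J_{11}J_{12}J_{22}F$, as required. ∎

*Proof of Theorem 5.* Let
$$H=ac(1-a)(1-c)(a-c)^2,\qquad G=\frac{\nabla^\perp H}{a-c}-H^2\nabla H,$$
where $\nabla^\perp=(-\partial_c,\partial_a)$. This field is polynomial and has the symmetry required by Lemma 12.

On the triangle $0<c<a<1$, the function $L=\log H$ is strictly concave and tends to $-\infty$ at the boundary. So it has a unique critical point $z^*$, its maximum. On this triangle, $G$ is a positive multiple of
$$\widetilde G=\nabla^\perp L-(a-c)H\nabla H .$$
Let $z(t)$ be an orbit of $\widetilde G$ in the triangle with $z(0)\ne z^*$. Along it,
$$\dot H=-(a-c)H|\nabla H|^2 .$$
Thus $H$ decreases at most exponentially, and the orbit exists for all $t\ge0$. Moreover $H\to0$. Otherwise the orbit would stay in a compact subset of the triangle avoiding $z^*$, on which $\dot H$ is negative and bounded away from $0$.

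By concavity, the angular velocity of $z$ about $z^*$ is
$$\frac{\langle\nabla L(z),z-z^*\rangle+O(1)}{|z-z^*|^2}\le\frac{L(z)-L(z^*)+O(1)}{|z-z^*|^2}\longrightarrow-\infty .$$
So the orbit winds around $z^*$ infinitely often. It crosses the segments from $z^*$ to $(0,0)$ and to $(1,1)$ at arbitrarily late times. On these segments $H$ vanishes only at the corners, so the crossing points converge to the corners.

The trajectory supplied by Lemma 12 is a reparametrisation of this orbit. The orbit has infinite length and flip velocities are bounded, so the new time also tends to infinity. Since $b$ lies between $a$ and $c$, the graphon trajectory accumulates uniformly at $0$ and at $1$. ∎

Omitting the term $H^2\nabla H$ makes every regular level curve of $H$ in the triangle a periodic trajectory. This gives an explicit construction of periodic trajectories, as requested in [1, §6.10].
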